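# Finite-dimensional approximations to Wiener measure: total variation bounds, arbitrary curvature, and all the $L^2$ limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson and Driver approximated Wiener measure on a compact manifold, in the weak sense, using two Riemann-sum metrics on spaces of geodesic polygons. We prove a total variation bound of the optimal order $\mathrm{mesh}^{1/2}$. It holds for their two metrics, for the metrics actually induced by $H^1$ and $L^2$, and for general quadrature rules. In particular, the formulas of Lim and Laetsch for the induced metrics hold without their sign and smallness conditions on the curvature. For the induced $L^2$ metric the limit depends on the partitions, and we determine all possible limits.

## 1. Known and new results

Let $M$ be a complete connected Riemannian manifold of dimension $d$ whose curvature tensor $R$ and its derivative $\nabla R$ are bounded. Every compact manifold qualifies. Fix $o\in M$ and an orthonormal frame at $o$. Let $\nu$ be Wiener measure, with generator $\frac12\Delta$, on the space $W(M)$ of continuous paths $[0,1]\to M$ starting at $o$. Let $U$ be the stochastic horizontal lift of the path to the frame bundle $O(M)$.

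For a partition $\mathcal P=\{0=s_0<\dots<s_n=1\}$, put $\tau_i=s_i-s_{i-1}$ and $\varepsilon=|\mathcal P|=\max\tau_i$. Let $H_{\mathcal P}\subset W(M)$ be the manifold of paths that are geodesic on each $[s_{i-1},s_i]$. A probability measure $m$ on $[0,1]$, thought of as a quadrature rule, defines two possibly degenerate metrics on $H_{\mathcal P}$:
$$G^{k,m}(X,X)=\sum_{i=1}^n\tau_i\int\big|\nabla_s^kX(s_{i-1}+t\tau_i)\big|^2\,m(dt),\qquad k=0,1 .$$
Derivatives in the $i$-th term are taken within the $i$-th interval. With $E(\sigma)=\int_0^1|\sigma'|^2ds$, set
$$\nu^{k,m}_{\mathcal P}=\text{const}\cdot e^{-E/2}\,\mathrm{Vol}_{G^{k,m}},$$
where the constant is the one giving total mass one when $M=\mathbb R^d$. We always exclude $(k,m)=(0,\delta_0)$, whose volume vanishes identically. Lebesgue measure $m=\mathrm{Leb}$ gives the induced $L^2$ and $H^1$ metrics.

### Previous results

The following limits are known in the sense of weak convergence.

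* **Andersson–Driver** [AD, Theorem 1.8]. For compact $M$, $\nu_{\mathcal P}^{1,\delta_0}\to\nu$ and $\nu^{0,\delta_1}_{\mathcal P}\to e^{-\frac16\int\mathrm{Scal}}\,\nu$.
* **Lim** [Lim]. If $M$ is compact, its sectional curvatures lie in $[0,\frac3{17d})$, and $\mathcal P$ is equally spaced, then $\nu^{1,\mathrm{Leb}}_{\mathcal P}\to e^{-\frac16\int \mathrm{Scal}}\det(I+\frac1{12}K_\sigma)^{1/2}\,\nu$. The operator $K_\sigma$ is recalled below.
* **Laetsch** [La, Theorem 2.1]. If the sectional curvatures are nonpositive and $\mathcal P$ is equally spaced, then $\nu^{0,\mathrm{Leb}}_{\mathcal P}\to e^{-\kappa_*\int\mathrm{Scal}}\,\nu$, where
$$\kappa_*=\frac{2+\sqrt3}{20\sqrt3}.$$

Other extensions of [AD] concern Chernoff products and heat kernels [SWW, BP], kernel error estimates [Lu], general metric connections [In], pinned paths [Li], $L^1$ functionals [Sa], and the two Riemann-sum metrics on noncompact manifolds [Wu]. To my knowledge, the theorems of Lim and Laetsch are the best available for the induced metrics. They leave out, for example, the unit sphere for both metrics and hyperbolic manifolds for $H^1$.

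### The limiting weights

For $u\in O(M)$ and $\xi\in\mathbb R^d$, define the symmetric matrix $\mathcal R_u(\xi)$ by $\mathcal R_u(\xi)v=u^{-1}R(uv,u\xi)u\xi$. If $\zeta$ is a standard Gaussian vector, then $\mathbb E\,\mathcal R_u(\zeta)=\mathrm{Ric}_u$. Put $\Gamma_u=\mathbb E[\mathcal R_u(\zeta)^2]$. Let $w:[0,1]\to O(M)$ be measurable.

**The case $k=1$.** Put $m_j=\int t^j\,dm$ and $\lambda=m_1-\frac12$. Solve $Y'=\lambda\,\mathrm{Ric}_{w(s)}Y$ with $Y(0)=I$. On $\mathcal H=L^2([0,1];\mathbb R^d)$ define
$$J_sy=Y(s)\int_0^sY(r)^{-1}y(r)\,dr\in\mathbb R^d,\qquad K(w)=\int_0^1J_s^*\,\Gamma_{w(s)}J_s\,ds .$$
The operator $K(w)$ is nonnegative and of trace class. The weight, which does not depend on $\mathcal P$, is
$$F(w)=\exp\Big(-\frac{m_2}2\int_0^1\mathrm{Scal}(w(s))\,ds\Big)\det\big(I+(m_2-m_1^2)K(w)\big)^{1/2}.\tag{1}$$

For $m=\delta_0$ we get $F=1$. For $m=\mathrm{Leb}$ we have $Y=I$ and $K=J^*\Gamma J$, where $J$ is the Volterra operator. Lim's operator is $K_\sigma=JJ^*\Gamma$, with kernel $(s\wedge t)\Gamma_{U(t)}$. So in this case (1) is Lim's weight.

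**The case $k=0$.** The weight is
$$F(w)=\exp\Big(-\int_0^1\kappa_{\mathcal P}(s)\,\mathrm{Scal}(w(s))\,ds\Big),\tag{2}$$
where $\kappa_{\mathcal P}$ takes a constant value $\kappa_i$ on the $i$-th interval. If $m=\delta_t$, put $\kappa_i=t^2/6$. Otherwise let
$$\ell_{a,b}(t)=(1-t)a+tb,\qquad q_{a,b}(t)=\tfrac16t(1-t)\big((2-t)a+(1+t)b\big),$$
$$\mathfrak b(a,b)=\int|\ell_{a,b}|^2dm,\qquad \mathfrak n(a,b)=\int\langle\ell_{a,b},q_{a,b}\rangle\,dm .$$
The form $\mathfrak b$ is positive definite because $m$ is not a point mass. Put $B(x)=\sum_i\tau_i\mathfrak b(x_{i-1},x_i)$, with $x_0=0$. Let $(Z_1,\dots,Z_n)\in\mathbb R^n$ be Gaussian with density proportional to $e^{-B/2}$, let $Z_0=0$, and define
$$\kappa_i=\tfrac16-\tau_i\,\mathbb E\,\mathfrak n(Z_{i-1},Z_i).\tag{3}$$

### New results

The measures $\nu^{k,m}_{\mathcal P}$ and $\nu$ are mutually singular, so we compare them on $H_{\mathcal P}$. Let $\Pi\sigma\in H_{\mathcal P}$ join the points $\sigma(s_i)$ by minimal geodesics. This is well defined $\nu$-almost surely.

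**Theorem 1.** *Let $M$ be compact. There is $c=c(M,m)$ such that for $k=0,1$, every partition $\mathcal P$, and every bounded measurable $f$ on $H_{\mathcal P}$,*
$$\Big|\int f\,d\nu^{k,m}_{\mathcal P}-\int f(\Pi\sigma)\,F(U)\,d\nu(\sigma)\Big|\le c\,\|f\|_\infty\,|\mathcal P|^{1/2}.$$
*The order $|\mathcal P|^{1/2}$ is optimal. It is attained on the unit sphere $S^2$ by both Andersson–Driver measures and by $\nu_{\mathcal P}^{0,\mathrm{Leb}}$.*

Since $\Pi\sigma\to\sigma$ uniformly, Theorem 1 contains [AD, Theorem 1.8].

**Theorem 2.** *Let $M$ be complete with $R$ and $\nabla R$ bounded, and let $f$ be bounded and continuous on $W(M)$. Then*
$$\int f\,d\nu_{\mathcal P}^{k,m}-\int f\,F(U)\,d\nu\longrightarrow0\qquad\text{as }|\mathcal P|\to0 .$$
*For $k=0$ and equally spaced partitions, one may replace $\kappa_{\mathcal P}$, here and in Theorem 1, by a constant $\kappa(m)$. It equals $t^2/6$ if $m=\delta_t$, and otherwise*
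$$\kappa(m)=\frac{(3\varsigma-1)(1+\varsigma)}{24\,\varsigma}+\frac{2\mu_2}{3\varsigma(1+\varsigma)},\qquad \mu_j=\int t^j(1-t)^j\,dm,\quad\varsigma=\sqrt{1-4\mu_1}.\tag{4}$$

For Lebesgue measure, $\varsigma=1/\sqrt3$ and $\mu_2=1/30$, so $\kappa(m)=\kappa_*$. Thus **the formulas of Lim and Laetsch hold on every compact manifold**, and Lim's holds along arbitrary partitions. Laetsch's does not hold along arbitrary partitions, as the next theorem shows.

**Theorem 3.** *Let $M$ be as in Theorem 2. Every sequence $\nu^{0,\mathrm{Leb}}_{\mathcal P}$ with $|\mathcal P|\to0$ has a weakly convergent subsequence. The limits that occur are exactly the measures*
$$\exp\Big(-\int_0^1\kappa(s)\,\mathrm{Scal}(\sigma(s))\,ds\Big)\,d\nu(\sigma),\qquad\kappa\text{ measurable},\quad \frac1{15}\le\kappa\le\frac{2+\sqrt3}{20\sqrt3}.$$

The Gaussian coordinates of Section 2 come from [AD], and the use of Gram determinants of Jacobi fields follows [AD, Lim, La]. The main new step is Proposition 4. It bounds the density by a product of independent variables, regardless of conjugate points and of the ratios $\tau_i/\tau_j$.

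Throughout, $c$ and the constants in $O(\cdot)$ may depend on $M$ and $m$, but never on $\mathcal P$. Quadratic forms are identified with their matrices.

## 2. Coordinates and Jacobi fields

Let $u$ be the horizontal lift of $\sigma\in H_{\mathcal P}$, and put $u_i=u(s_i)$. The vectors $\xi_i=\tau_iu_{i-1}^{-1}\sigma'(s_{i-1}+)$ are global coordinates on $H_{\mathcal P}$, and $E=\sum|\xi_i|^2/\tau_i$. Let $\gamma$ be the probability measure under which the $\xi_i$ are independent with laws $N(0,\tau_iI)$. Let $\mathcal F_i$ be the $\sigma$-field generated by $\xi_1,\dots,\xi_i$.

Tangent vectors to $H_{\mathcal P}$ are the continuous piecewise Jacobi fields $X$ with $X(0)=0$ [AD, Proposition 4.4]. Put $h_i(t)=(u^{-1}X)(s_{i-1}+t\tau_i)$ for $t\in[0,1]$. Then
$$h_i''=-R_i(t)h_i,\qquad R_i(t)=\mathcal R_{u(s_{i-1}+t\tau_i)}(\xi_i).$$
Write $R_i=R_i(0)$. For some constant $\Lambda$ we have $|R_i(t)|\le\Lambda|\xi_i|^2$ and $|R_i(t)-R_i|\le\Lambda|\xi_i|^3$. With $x_i=h_i(1)$, $x_0=0$ and $v_i=h_i'(0)$, write
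$$h_i(t)=C_i(t)x_{i-1}+S_i(t)v_i .$$

Varying only $\xi_i$ gives $v_j=0$ for $j<i$ and $v_i=d\xi_i$. So the map $d\xi\mapsto v$ has determinant one. If $\mathbf G$ is the matrix of $G^{k,m}$ in the variables $v$, it follows that
$$\nu^{k,m}_{\mathcal P}=\rho\,\gamma,\qquad \rho^2=\det\mathbf G/\det\mathbf G_{\rm flat},$$
where $\mathbf G_{\rm flat}$ is the corresponding matrix for $M=\mathbb R^d$.

Let $\theta_i=\Lambda|\xi_i|^2\cosh(\sqrt\Lambda|\xi_i|)$. Picard iteration of the Jacobi equation gives, for all $\xi_i$,
$$|C_i-I|,\ |C_i'|,\ |S_i'-I|\le\theta_i,\qquad |S_i(t)-tI|\le t\theta_i.\tag{5}$$
For $|\xi_i|\le1$ it gives the following expansions in $C^1[0,1]$:
$$C_i(t)=I-\tfrac{t^2}2R_i+O(|\xi_i|^3),\qquad S_i(t)=tI-\tfrac{t^3}6R_i+O(|\xi_i|^3).\tag{6}$$

For $k=0$ we need two further formulas. If $m=\delta_t$, the map $v\mapsto(h_i(t))_i$ is block triangular, so
$$\rho=\prod_i|\det(S_i(t)/t)|.\tag{7}$$

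Suppose instead that $m$ is not a point mass. Conjugate points along a geodesic are isolated, so almost surely every $S_i(1)$ is invertible. We may then use the variables $x=(x_1,\dots,x_n)$. Let $\pi_ix=(x_{i-1},x_i)$. Define forms on $\mathbb R^{2d}$ by $A_i(x_{i-1},x_i)=\tau_i\int|h_i|^2dm$ and $B_i=\tau_i\mathfrak b$. Then
$$\rho^2=\frac{\det A}{\det B}\prod_i\det S_i(1)^2,\qquad A=\sum_i\pi_i^*A_i\pi_i,\quad B=\sum_i\pi_i^*B_i\pi_i.\tag{8}$$

If $B'\ge B$, then $B'\ge\pi_i^*B_i\pi_i$, that is, $\|B_i^{1/2}\pi_iB'^{-1/2}\|\le1$. Hence
$$\pi_iB'^{-1}\pi_i^*\le B_i^{-1}\le c\,\tau_i^{-1}I\qquad\text{for all }B'\ge B.\tag{9}$$
The same holds for scalar-valued $x$. In particular $|\kappa_i|\le c$.

## 3. A uniform bound on the density

**Proposition 4.** *Let $\Phi_i=1+\theta_i+\theta_i^2/\tau_i$. Then $\rho\le\prod_i\Phi_i^{\,c}$ almost surely. Consequently $\sup_{\mathcal P}\|\rho\|_{L^p(\gamma)}<\infty$ for every $p<\infty$.*

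*Proof.* The $\Phi_i$ are independent, and Gaussian scaling gives $\|\Phi_i-1\|_{L^p}\le c_p\tau_i$ for all $p<\infty$. Hence $\mathbb E\Phi_i^p\le1+c_p'\tau_i$. So the second assertion follows from the first, which we now prove.

**The case $k=1$.** We may assume $\mathbf G>0$, since otherwise $\rho=0$. Put $Q_i(a,v)=\tau_i^{-1}\int|C_i'a+S_i'v|^2dm$. Define nonnegative forms on $\mathbb R^d$ by $W_n=0$ and
$$W_{i-1}(a)=\min_v\big[Q_i(a,v)+W_i\big(C_i(1)a+S_i(1)v\big)\big].$$
Let $D_i$ be the matrix of the bracket as a form in $v$, at $a=0$. Eliminating $v_n,\dots,v_1$ by Schur complements shows that $D_i>0$ and $\rho^2=\prod\det(\tau_iD_i)$. We claim that
$$\det(\tau_iD_i)\,\det(I+s_{i-1}W_{i-1})\le\Phi_i^{22d}\det(I+s_iW_i).\tag{10}$$
Since $s_0=0$ and $W_n=0$, the product of these inequalities telescopes to the required bound.

To prove (10), write $s=s_{i-1}$ and drop the index $i$. The left side of (10) is the determinant of the form
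$$|\alpha|^2+Q(\sqrt s\,\alpha,\sqrt\tau\,\beta)+W\big(\sqrt s\,C(1)\alpha+\sqrt\tau\,S(1)\beta\big)$$
on $\mathbb R^{2d}$. Put $\bar C=\int C'dm$ and substitute $\beta=\beta'-\sqrt{s/\tau}\,\bar C\alpha$. This substitution has determinant one, and it turns the $Q$ term into
$$\int\big|S'\beta'+\sqrt{s/\tau}\,(C'-S'\bar C)\alpha\big|^2dm .$$
By (5), $|C'-S'\bar C|\le\theta(2+\theta)$. In the cross term the first order cancels:
$$\Big|\int S'^*(C'-S'\bar C)\,dm\Big|=\Big|\int\big[(S'^*-I)C'-(S'^*S'-I)\bar C\big]dm\Big|\le\theta^2(3+\theta).$$
Since $s,\tau\le1$, we obtain
$$|\alpha|^2+Q\le(1+\theta)^2(1+7\theta^2/\tau)(|\alpha|^2+|\beta'|^2)\le\Phi^9(|\alpha|^2+|\beta'|^2).$$
The argument of $W$ is now
$$\Theta(\alpha,\beta')=\sqrt s\,\big(C(1)-S(1)\bar C\big)\alpha+\sqrt\tau\,S(1)\beta',$$
and $\Theta\Theta^*\le\Phi^4(s+\tau)I$. The determinant is therefore at most
$$\det(\Phi^9I+\Theta^*W\Theta)\le\Phi^{18d}\det(I+W^{1/2}\Theta\Theta^*W^{1/2})\le\Phi^{22d}\det\big(I+(s+\tau)W\big).$$
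This proves (10).

**The case $k=0$.** For a point mass, use (5) and (7). Otherwise we use (8). If $B'\ge B$ and $\Delta\ge0$ is a form on $\mathbb R^{2d}$, then (9) gives
$$\frac{\det(B'+\pi_i^*\Delta\pi_i)}{\det B'}=\det\big(I+\Delta^{1/2}\pi_iB'^{-1}\pi_i^*\Delta^{1/2}\big)\le\frac{\det(B_i+\Delta)}{\det B_i}.$$
Suppose $A_i\le B_i+\Delta_i$ with $\Delta_i\ge0$. Adding the $\Delta_i$ one at a time, we get
$$\rho^2\le\prod_i\frac{\det S_i(1)^2\,\det(B_i+\Delta_i)}{\det B_i}.$$

If $\theta_i\le\frac12$, then (5) gives $h_i=\ell_{x_{i-1},x_i}+O(\theta_i|\pi_ix|)$. So we can take $\Delta_i=c\theta_iB_i$, and the $i$-th factor is at most $(1+\theta_i)^{c'}$.

If $\theta_i>\frac12$, take $\Delta_i=A_i$. The numerator is then the determinant of $B_i+A_i$ in the variables $(x_{i-1},v_i)$, so no inverse of $S_i(1)$ appears. By (5), in these variables the form is at most $c\tau_i(1+\theta_i)^2I$. Since $\det B_i\ge\tau_i^{2d}/c$, the factor is at most $c(1+\theta_i)^{4d}\le(1+\theta_i)^{c'}$. ∎

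## 4. Asymptotics of the density

For nonnegative trace class operators $T,T'$ we have
$$|\log\det(I+T)-\log\det(I+T')|\le|\operatorname{tr}(T-T')|+\big(\|T\|_{HS}+\|T'\|_{HS}\big)\|T-T'\|_{HS}.\tag{11}$$
To see this, differentiate along the segment from $T'$ to $T$ and use $(I+T)^{-1}=I-T(I+T)^{-1}$.

The matrices $Y^{\pm1}$, the operators $J_s$ and the trace of $K(w)$ are uniformly bounded. Gronwall's inequality and (11) therefore give, uniformly in $\mathcal P$,
$$|\log F|\le c,\qquad|F(w)-F(\tilde w)|\le c\int_0^1\big(|\mathrm{Ric}_w-\mathrm{Ric}_{\tilde w}|+|\Gamma_w-\Gamma_{\tilde w}|\big)ds.\tag{12}$$

Let $\bar u$ be the step path equal to $u_{i-1}$ on $[s_{i-1},s_i)$.

**Proposition 5.** $\ \|\rho-F(\bar u)\|_{L^1(\gamma)}\le c\,\varepsilon^{1/2}$.

*Proof.* By Proposition 4 and (12), we may assume that $\varepsilon$ is small.

**Step 1: reduction to a good event.** Put $\zeta_i=\xi_i/\sqrt{\tau_i}$ and
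$$\mathcal G=\Big\{\sum_i\tau_i|\zeta_i|^6\le1+\mathbb E|\zeta|^6\Big\}.$$
Chebyshev's inequality gives $\gamma(\mathcal G^c)\le c\varepsilon$. By Cauchy–Schwarz and Proposition 4, the complement $\mathcal G^c$ contributes at most $c\varepsilon^{1/2}$.

On $\mathcal G$, Hölder's inequality bounds $\sum\tau_i|\zeta_i|^j$ for all $j\le6$. Hence on $\mathcal G$,
$$\sum|\xi_i|^2+\sum\frac{|\xi_i|^4}{\tau_i}\le c,\qquad\sum|\xi_i|^3+\max|\xi_i|^2\le c\varepsilon^{1/2},\qquad\sum|\xi_i|^4+\sum\frac{|\xi_i|^6}{\tau_i}\le c\varepsilon.\tag{13}$$

Write $a\approx b$ if $\|1_{\mathcal G}\,|a-b|\,\|_{L^2}\le c\varepsilon^{1/2}$. It suffices to show that $|\log\rho|\le c$ on $\mathcal G$ and that $\log\rho\approx\log F(\bar u)$.

We use the following consequence of Doob's inequality. If $\eta_i$ is $\mathcal F_i$-measurable with values in a Hilbert space, and $\|\eta_i\|_{L^2}\le c\tau_i$, then
$$\max_j\Big|\sum_{i\le j}\big(\eta_i-\mathbb E[\eta_i\mid\mathcal F_{i-1}]\big)\Big|\approx0.\tag{14}$$
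The relevant conditional means are
$$\mathbb E[R_i\mid\mathcal F_{i-1}]=\tau_i\mathrm{Ric}_{u_{i-1}},\qquad \mathbb E[R_i^2/\tau_i\mid\mathcal F_{i-1}]=\tau_i\Gamma_{u_{i-1}}.$$
All pointwise estimates below are on $\mathcal G$.

**Step 2: the case $k=0$.** By (13) and (14), it is enough to prove
$$\log\rho=-\sum_i\kappa_i\operatorname{tr}R_i+O\Big(\sum_i|\xi_i|^3\Big).\tag{15}$$
For a point mass this follows from (6) and (7).

Otherwise, solving for $v_i$ by means of (6) gives
$$h_i=\ell+R_iq+O(|\xi_i|^3|\pi_ix|),\qquad \ell=\ell_{x_{i-1},x_i},\quad q=q_{x_{i-1},x_i}.$$
Therefore
$$(A_i-B_i)(\pi_ix)=2\tau_i\int\langle\ell,R_iq\rangle\,dm+O(\tau_i|\xi_i|^3|\pi_ix|^2).\tag{16}$$

Let $T=B^{-1/2}(A-B)B^{-1/2}$ and $T_i=B_i^{-1/2}(A_i-B_i)B_i^{-1/2}$, so that $|T_i|\le c|\xi_i|^2$. The map $\iota=(B_i^{1/2}\pi_iB^{-1/2})_i$ is an isometry, and $T=\iota^*(\bigoplus T_i)\iota$. Hence $\|T\|\le\frac12$ and $\|T\|_{HS}^2\le c\sum|\xi_i|^4$. It follows that
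$$\log(\det A/\det B)=\operatorname{tr}T+O\Big(\sum|\xi_i|^4\Big).$$

Now $\operatorname{tr}T$ is the mean of $(A-B)(x)$ when $x$ is Gaussian with covariance $B^{-1}$. The $d$ components of this $x$ are independent copies of $Z$. So (16) and (9) give
$$\operatorname{tr}T=2\sum_i\tau_i\,\mathbb E\,\mathfrak n(Z_{i-1},Z_i)\operatorname{tr}R_i+O\Big(\sum|\xi_i|^3\Big).$$
Finally, $\log\det S_i(1)=-\frac16\operatorname{tr}R_i+O(|\xi_i|^3)$. Substituting in (8) proves (15).

**Step 3: a factorization for $k=1$.** Put
$$\bar S_i=\int S_i'\,dm=I-\tfrac{m_2}2R_i+O(|\xi_i|^3),\qquad\bar C_i=\int C_i'\,dm=-m_1R_i+O(|\xi_i|^3).$$
Make the block triangular change of variables
$$\tau_iy_i=\int h_i'\,dm=\bar C_ix_{i-1}+\bar S_iv_i,$$
and regard $(y_i)$ as a step function $y\in\mathcal H$. Then $G^{1,m}=\|y\|^2+\|\mathcal Ay\|^2$, where
$$(\mathcal Ay)_i=\tau_i^{-1/2}(h_i'-\tau_iy_i)\in L^2(m;\mathbb R^d).$$
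Extend $\mathcal A$ to all of $\mathcal H$ by letting $y_i$ be the mean of $y$ on the $i$-th interval. We obtain
$$\log\rho=\sum_i\log\det\bar S_i+\tfrac12\log\det(I+\mathcal A^*\mathcal A).\tag{17}$$
By (13) and (14), the first sum is bounded and is $\approx-\frac{m_2}2\int\mathrm{Scal}(\bar u)\,ds$.

**Step 4: the values at the vertices.** Take $Y$ and $J_s$ to be those of the path $w=\bar u$. We have $x_i=P_ix_{i-1}+\tau_iV_iy_i$, where
$$V_i=S_i(1)\bar S_i^{-1}=I+O(|\xi_i|^2),\qquad P_i=C_i(1)-V_i\bar C_i=I+\lambda R_i+O(|\xi_i|^3).$$
Set $P_i=I$ where $\bar S_i$ is singular, so that $P_i$ is everywhere defined and $\mathcal F_i$-measurable. The products $Y_i=P_i\cdots P_1$ and their inverses are bounded on $\mathcal G$. Telescoping gives
$$\begin{aligned}Y(s_j)^{-1}Y_j-I&=\sum_{i\le j}Y(s_i)^{-1}\big(P_i-e^{\lambda\tau_i\mathrm{Ric}_{u_{i-1}}}\big)Y_{i-1}\\&=\lambda\sum_{i\le j}Y(s_i)^{-1}\big(R_i-\tau_i\mathrm{Ric}_{u_{i-1}}\big)Y_{i-1}+O(\varepsilon^{1/2}).\end{aligned}$$
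Both $Y(s_i)$ and $Y_{i-1}$ are $\mathcal F_{i-1}$-measurable. Inserting the factor $1_{\{|Y_{i-1}|\le c\}}$ changes nothing on $\mathcal G$. So (14) gives $\max_j|Y_j-Y(s_j)|\approx0$.

The operator $\mathcal X_i:y\mapsto x_i$ has kernel $Y_iY_j^{-1}V_j$ on the $j$-th interval, for $j\le i$. The operator $J_{s_i}$ has kernel $Y(s_i)Y(r)^{-1}$, for $r\le s_i$. Comparing the kernels shows that
$$\chi:=\max_i\|\mathcal X_i-J_{s_i}\|$$
is bounded on $\mathcal G$ and that $\chi\approx0$.

**Step 5: the Fredholm determinant.** By (6),
$$\begin{aligned}h_i'(t)-\tau_iy_i&=(C_i'-\bar C_i)x_{i-1}+(S_i'-\bar S_i)v_i\\&=-(t-m_1)R_ix_{i-1}+O\big(|\xi_i|^3|x_{i-1}|+|\xi_i|^2\tau_i|y_i|\big).\end{aligned}$$
Define $(\mathcal A_0y)_i(t)=-\tau_i^{-1/2}(t-m_1)R_iJ_{s_{i-1}}y$. Each block of $\mathcal A-\mathcal A_0$ has rank at most $3d$, and $\tau_i^{1/2}|y_i|\le\|y\|$. Therefore
$$\|\mathcal A-\mathcal A_0\|_{HS}^2\le c\sum_i\Big(\frac{|\xi_i|^6}{\tau_i}+|\xi_i|^4+\chi^2\frac{|\xi_i|^4}{\tau_i}\Big)\le c(\varepsilon+\chi^2).$$
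Also $\|\mathcal A_0\|_{HS}\le c$ by (13). Hence $\mathcal A^*\mathcal A$ has bounded trace, and in trace norm
$$\mathcal A^*\mathcal A\approx\mathcal A_0^*\mathcal A_0=(m_2-m_1^2)\sum_iJ_{s_{i-1}}^*\frac{R_i^2}{\tau_i}J_{s_{i-1}}.$$

Apply (14) twice, once to the summands as Hilbert–Schmidt operators and once to their traces. In both senses the last sum is $\approx\sum_i\tau_iJ_{s_{i-1}}^*\Gamma_{u_{i-1}}J_{s_{i-1}}$. This differs from $K(\bar u)$ by $O(\varepsilon^{1/2})$ in trace norm, because $\|J_s-J_r\|\le c|s-r|^{1/2}$. Now (11) and (17) complete the proof. ∎

## 5. Comparison with Brownian motion

In Lemmas 6 and 7, $M$ is compact. We use the standard heat kernel expansion [BGV, Theorem 2.30]. Let $j(x,y)=1+O(\mathrm{dist}(x,y)^2)$ be the Jacobian of $\exp_x$. There are $r_0>0$, smaller than the injectivity radius, and smooth functions $a_l$ with $a_0=j^{-1/2}$, having the following property. For each $b$ there is $N$ such that, uniformly for $\tau\le1$ and $\mathrm{dist}(x,y)\le r_0$,
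$$p_\tau(x,y)=(2\pi\tau)^{-d/2}e^{-\mathrm{dist}(x,y)^2/2\tau}\sum_{l\le N}\tau^la_l(x,y)+O(\tau^b).\tag{18}$$
For $\mathrm{dist}(x,y)\ge r_0$ one has $p_\tau(x,y)=O(\tau^b)$.

**Lemma 6.** $\ \|\gamma-\Pi_*\nu\|_{TV}\le c\,\varepsilon^{1/2}$.

*Proof.* We use Hellinger affinities, as in Kakutani's theorem on product measures. Condition on $\xi_1,\dots,\xi_{i-1}$, and write $\tau=\tau_i$ and $x=\sigma(s_{i-1})$. Under $\gamma$, the vector $\xi_i$ has the Gaussian density $\phi_\tau$. Under $\Pi_*\nu$ it has density
$$\psi(\xi)=(p_\tau j)\big(x,\exp_x(u_{i-1}\xi)\big)$$
inside the tangent cut locus, and density zero outside.

By (18), for $|\xi|\le r_0$ we have $\psi=\phi_\tau+e_1+e_2$, with $|e_1|\le c(\tau+|\xi|^2)\phi_\tau$ and $|e_2|\le c\tau^2$. Thus
$$(\sqrt\psi-\sqrt{\phi_\tau})^2\le\min\Big(|\psi-\phi_\tau|,\frac{(\psi-\phi_\tau)^2}{\phi_\tau}\Big)\le2|e_2|+\frac{4e_1^2}{\phi_\tau}.$$
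Both densities give mass $O(\tau^2)$ to $\{|\xi|>r_0\}$. Hence $\int\sqrt{\psi\phi_\tau}\ge1-c\tau^2$, uniformly in the conditioning.

Integrating successively in $\xi_n,\dots,\xi_1$ shows that the joint densities $\boldsymbol\psi,\boldsymbol\phi$ satisfy $\int\sqrt{\boldsymbol\psi\boldsymbol\phi}\ge1-c\sum\tau_i^2\ge1-c\varepsilon$. Therefore
$$\|\boldsymbol\psi-\boldsymbol\phi\|_1\le2\|\sqrt{\boldsymbol\psi}-\sqrt{\boldsymbol\phi}\|_2\le c\varepsilon^{1/2}.\qquad∎$$

**Lemma 7.** *Let $\bar u$ be the step path associated with $\Pi\sigma$. Then $\|F(\bar u)-F(U)\|_{L^1(\nu)}\le c\,\varepsilon^{1/2}$.*

*Proof.* Write $u_i=U(s_i)O_i$ with $O_i\in O(d)$. Then $O_i=\Psi_iO_{i-1}$, where $\Psi_i=U(s_i)^{-1}/\!/\,U(s_{i-1})$ and $/\!/$ denotes parallel transport along the minimal geodesic.

Choose a smooth matrix-valued function $\Psi(e,e')$ on $O(M)\times O(M)$ that equals $e'^{-1}/\!/\,e$ when the base points are within distance $r_0$. The integral curves of the standard horizontal vector fields $H_a$ are horizontal lifts of geodesics. So $\Psi(e,\cdot)=I$ along these curves through $e$, near $e$. Thus $H_a\Psi$ and $H_a^2\Psi$, taken in the second variable, vanish on the diagonal and are $O(\mathrm{dist}(e,e'))$.

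We have the standard estimate $\|\mathrm{dist}(U(s),U(r))\|_{L^p}\le c_p|s-r|^{1/2}$. By Itô's formula, $\Psi(U(s_{i-1}),U(s_i))-I$ is therefore the sum of a martingale difference of $L^2$ norm $O(\tau_i)$ and a term of $L^2$ norm $O(\tau_i^{3/2})$. The same holds for $\Psi_i-I$, because the two base points are more than $r_0$ apart with probability $O(\tau_i^3)$.

Now $O_j-I=\sum_{i\le j}(\Psi_i-I)O_{i-1}$, and the $O_i$ are orthogonal and adapted. Hence $\|O_j-I\|_{L^2}\le c\varepsilon^{1/2}$. It follows that $\mathbb E\,\mathrm{dist}(\bar u(s),U(s))\le c\varepsilon^{1/2}$ for all $s<1$. Apply (12). ∎

**Proof of the bound in Theorem 1.** Consider the measures
$$\rho\gamma,\qquad F(\bar u)\gamma,\qquad F(\bar u)\,\Pi_*\nu,\qquad\Pi_*(F(U)\nu).$$
Consecutive ones differ by $O(\varepsilon^{1/2})$ in total variation, by Proposition 5, Lemma 6 with (12), and Lemma 7, respectively. ∎

**Proof of the convergence in Theorem 2.** Realize the $\xi_i$ as the increments of the Euclidean Brownian motion that drives $U$. The Wong–Zakai theorem [AD, Theorem 4.14] applies to smooth compactly supported vector fields. It says that the solutions driven by piecewise linear interpolations converge to the Stratonovich solution, uniformly in probability, as $|\mathcal P|\to0$.

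Since the Ricci curvature is bounded, $U$ does not explode. Embed $O(M)$ in a Euclidean space and cut off the $H_a$ outside a large compact set. This shows that $u\to U$, and hence $\bar u\to U$, uniformly in probability. By (12) and bounded convergence, $\mathbb E|F(\bar u)-F(U)|\to0$. Also, $f$ of the polygon converges in probability to $f$ of the Brownian path. Proposition 5 completes the proof. ∎

## 6. The coefficient $\kappa_{\mathcal P}$

In this section $x$ is scalar-valued and $m$ is not a point mass. For the partition of $\mathbb R$ into unit intervals, the matrix of $B$ has diagonal entries $1-2\mu_1$ and neighbouring entries $\mu_1$. Direct substitution shows that its inverse is $(g_{j-l})$, where
$$g_j=\varsigma^{-1}(-r)^{|j|},\qquad r=\frac{1-\varsigma}{1+\varsigma}\in[0,1).$$

In $\mathfrak n(a,b)$, the coefficients of $a^2$ and $b^2$ add up to $(\mu_1-\mu_2)/3$. The coefficient of $ab$ is $(\mu_1+2\mu_2)/6$. So the value of (3) for this infinite partition is
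$$\tfrac16-\tfrac13g_0(\mu_1-\mu_2)-\tfrac16g_1(\mu_1+2\mu_2).$$
Substituting $\mu_1=(1-\varsigma^2)/4$ turns this into the constant $\kappa(m)$ of (4).

**Lemma 8.** *In any partition, the sum of $|\kappa_i-\kappa(m)|$ over a run of consecutive intervals of equal length is at most $c$.*

*Proof.* Let the run have vertices $p,\dots,p'$ and step $\tau$. Fix $l$ with $p<l<p'$. Put $z_j=g_{j-l}$ for $p<j<p'$, and $z_j=0$ otherwise. Then $Bz=\tau(e_l+e')$, where $e_l$ is the $l$-th unit vector. The error $e'$ is supported on $\{p,p+1,p'-1,p'\}$ and is exponentially small in $\min(l-p,p'-l)$.

By (9) and Cauchy–Schwarz, the entries of $B^{-1}$ with both indices in the run are $O(1/\tau)$. Applying $B^{-1}$ therefore gives $\tau\,\mathbb EZ_jZ_l=g_{j-l}$ for $p<j<p'$, up to an equally small error. Insert this in (3) and sum over the run. The two end intervals contribute $O(1)$. ∎

For equal spacing, Lemma 8 gives $\int_0^1|\kappa_{\mathcal P}-\kappa(m)|\,ds\le c\varepsilon$. This completes the proof of Theorem 2.

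**Proof of Theorem 3.** For Lebesgue measure,
$$\mathfrak b(a,b)=\frac{a^2+ab+b^2}3,\qquad\mathfrak n(a,b)=\frac{4a^2+7ab+4b^2}{180},\qquad\mathfrak b^{-1}=\begin{pmatrix}4&-2\\-2&4\end{pmatrix}.$$
Note that $\mathfrak n$ is positive definite.

*Lower bound.* By (9),
$$0\le\tau_i\,\mathbb E\,\mathfrak n(Z_{i-1},Z_i)\le\operatorname{tr}(\mathfrak n\mathfrak b^{-1})=\tfrac1{10}.$$
Hence $\frac1{15}\le\kappa_i\le\frac16$.

*Upper bound on averages.* We show that for every set $\mathcal I$ of consecutive indices,
$$\sum_{i\in\mathcal I}\tau_i\kappa_i\le\kappa_*\sum_{i\in\mathcal I}\tau_i+c\varepsilon.\tag{19}$$
Write $\mathfrak n=L_1^2+L_2^2$ with linear forms $L_1,L_2$. Let $L(a,b)=\alpha a+\alpha'b$ be one of them. For $j\in\mathbb Z$ put
$$z_j=\alpha g_{j+1}+\alpha'g_j,\qquad \omega_j=\mathfrak b(z_{j-1},z_j)\ge0.$$
Since $g$ is the Green function of the unit partition,
$$\beta_L:=\sum_j\omega_j=L(z_{-1},z_0)=(\alpha^2+\alpha'^2)g_0+2\alpha\alpha'g_1 .$$
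In particular $\beta_{L_1}+\beta_{L_2}=\frac16-\kappa_*$.

For the given partition, completing the square gives, for every $x$ with $x_0=0$,
$$\tau_i^2\,\mathbb E\,L(Z_{i-1},Z_i)^2\ge2\tau_iL(x_{i-1},x_i)-B(x).$$
Choose $x_j=z_{j-i}$ for $1\le j\le n$. Having $x_0=0$ instead of $z_{-i}$ costs $O(\varepsilon r^i)$. So
$$\tau_i^2\,\mathbb E\,L(Z_{i-1},Z_i)^2\ge2\tau_i\beta_L-\sum_{j=1}^n\tau_j\omega_{j-i}-c\varepsilon r^i.$$

Sum this over $i\in\mathcal I$. In the double sum, the indices $j\in\mathcal I$ contribute at most $\beta_L\sum_{j\in\mathcal I}\tau_j$. The other indices contribute at most $\varepsilon\sum_l|l|\,\omega_l\le c\varepsilon$. Adding the results for $L_1$ and $L_2$ gives
$$\sum_{i\in\mathcal I}\tau_i\big(\tfrac16-\kappa_i\big)\ge\big(\tfrac16-\kappa_*\big)\sum_{i\in\mathcal I}\tau_i-c\varepsilon,$$
which is (19).

*Subsequential limits.* Any sequence of partitions with mesh tending to zero has a subsequence along which $\kappa_{\mathcal P}\to\kappa$ weak-$*$ in $L^\infty[0,1]$. The lower bound and (19) give $\frac1{15}\le\kappa\le\kappa_*$ almost everywhere. The weights (2) converge pointwise and boundedly. So Theorem 2 gives weak convergence to the stated measure.

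*Every such $\kappa$ occurs.* The weak-$*$ topology is metrizable on bounded sets, so the set of limits of $\kappa_{\mathcal P}$ as $|\mathcal P|\to0$ is closed. Step functions taking only the values $\frac1{15}$ and $\kappa_*$ are weak-$*$ dense in $\{\frac1{15}\le\kappa\le\kappa_*\}$. It suffices to realize each such step function.

On an interval where the value is $\kappa_*$, use equal steps and apply Lemma 8.

On an interval where the value is $\frac1{15}$, alternate steps of lengths $\tau$ and $\tau^2$, and let $\tau\to0$. The short steps have total length $O(\tau)$. Consider a long step $i$ with two short neighbours. The inverse covariance of $(Z_{i-1},Z_i)$ is the form obtained by minimizing $B$ over the other variables. It is at least $B_i$. Setting the other variables to zero shows that it is at most $(1+2\tau)B_i$. Hence $\kappa_i=\frac16-\frac1{10}+O(\tau)=\frac1{15}+O(\tau)$. ∎

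For example, on a compact surface of curvature $-1$, the limit points of the total mass of $\nu^{0,\mathrm{Leb}}_{\mathcal P}$ fill the interval $[e^{2/15},e^{2\kappa_*}]$. So the equal spacing hypothesis in Laetsch's theorem cannot simply be dropped.

## 7. Optimality of the rate

Let $M$ be the unit sphere $S^2$ and let $\tau_i=1/n$. Consider $\nu^{1,\delta_0}_{\mathcal P}$, $\nu^{0,\delta_1}_{\mathcal P}$ and $\nu^{0,\mathrm{Leb}}_{\mathcal P}$, and put $\kappa=0$, $\frac16$ and $\kappa_*$, respectively. In each case $F$ does not depend on the path. Put $\Sigma=\sum|\xi_i|^2$, and write $O_P$ for bounds in $\gamma$-probability.

Since $\nabla R=0$, the errors in (6), and hence in (15), are of fourth order in the $|\xi_i|$. Together with Lemma 8 and $\operatorname{tr}R_i=|\xi_i|^2$, this gives
$$\log\rho=-\kappa\Sigma+O_P(1/n).$$
For the first measure this holds trivially, as $\rho=1$.

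With probability tending to one, $|\xi_i|^2\le4n^{-1}\log n$ for all $i$, and then $\phi_{1/n}(\xi_i)\ge1/(2\pi n)$. On $S^2$ we have $j=\sin|\xi|/|\xi|$, and the $a_l$ are smooth radial functions. In the notation of Lemma 6, formula (18) with $b=3$ now gives
$$\psi(\xi_i)/\phi_{1/n}(\xi_i)=1-\tfrac1{12}|\xi_i|^2+a/n+O(n^{-2}+|\xi_i|^4)$$
for a constant $a$. Let $\mathcal L=d\Pi_*\nu/d\gamma$. Then for some deterministic numbers $b_n$,
$$\log\frac{F\mathcal L}{\rho}=b_n+\big(\kappa-\tfrac1{12}\big)\Sigma+O_P(1/n).$$

In all three cases $\kappa\ne\frac1{12}$, and $\sqrt n(\Sigma-2)$ has a nondegenerate normal limit. Whatever the $b_n$ are, the left side therefore exceeds $n^{-1/2}$ in absolute value with probability bounded away from zero. Since $\rho\to e^{-2\kappa}$ in probability, for all large $n$ we get
$$\|\nu^{k,m}_{\mathcal P}-\Pi_*(F\nu)\|_{TV}=\mathbb E_\gamma|\rho-F\mathcal L|\ge c^{-1}n^{-1/2}.$$
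This completes the proof of Theorem 1. ∎
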